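\documentclass[12pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\del}{\partial}
\newcommand{\conc}{\mathcal{C}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bz}{\mathbf{0}}

\title{Cobordisms between connected sums of algebraic knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bodn\'ar, Celoria, and Golla computed the invariant $\nu^+$ of a difference of two algebraic knots from their semigroups. We show that their formula holds for all linear combinations of algebraic knots of multiplicity at most $b$, up to an error of at most $\lfloor(\sqrt b-1)^2\rfloor$, and that this constant is optimal for every $b$. We give exact formulae when there is only one positive or only one negative summand. For arbitrary knots, we prove that $\Upsilon$ determines $\nu^+$ up to an error controlled by the bridge numbers of the summands; in particular, it determines the stabilisation of $\nu^+$.
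\end{abstract}

\maketitle

\section{Introduction}

The \emph{cobordism distance} between two knots $K,L\subset S^3$ is the least genus of a smooth, connected, oriented surface in $S^3\times[0,1]$ joining them. It equals the slice genus of $K\#\overline L$, where $\overline L$ is the reversed mirror of $L$, and it is a metric on the concordance group $\conc$. Heegaard Floer homology bounds it from below by $\nu^+(K\#\overline L)$, where $\nu^+$ is the invariant of Hom and Wu \cite{HomWu}. A weaker bound, which is easier to compute because $\Upsilon$ is additive, comes from the function $\Upsilon$ of Ozsv\'ath, Stipsicz, and Szab\'o \cite{OSS}.

For an algebraic knot $K$, let $\Gamma_K(0)<\Gamma_K(1)<\cdots$ list the semigroup of the corresponding singularity; this \emph{enumerating function} is defined, more generally, for L-space knots. Bodn\'ar, Celoria, and Golla \cite[Theorems 1.1 and 3.1]{BCG} proved that, if $K$ and $L$ are L-space knots, then $\nu^+(K\#\overline L)$ equals the non-negative integer
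\[
N(K,L)=g(K)-g(L)+\max_{n\ge0}\{\Gamma_L(n)-\Gamma_K(n)\}.
\]

We are interested in the whole subgroup of $\conc$ generated by these knots. The enumerating function of a sum $K=K_1\#\cdots\#K_r$ of L-space knots is
\begin{equation}\label{e:conv}
\Gamma_K(n)=\max\{\Gamma_{K_1}(n_1)+\dots+\Gamma_{K_r}(n_r)\mid n_1+\dots+n_r=n\}.
\end{equation}
By work of Borodzik and Livingston \cite{BL}, it encodes the correction terms of positive surgeries along $K$. Thus $N(K,L)$ makes sense for sums. Kim, Krcatovich, and Park \cite{KKP} found a condition under which the complex of a sum can be replaced by a single staircase, as in the setting of \cite{BCG}. Allen \cite{Allen} and Xu \cite{Xu} gave examples of sums of two torus knots for which this replacement fails. Our first result says exactly how far the formula can be from the truth. Let
\[
E(b)=\lfloor(\sqrt b-1)^2\rfloor=b+1-\lceil2\sqrt b\,\rceil.
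\]

\begin{thm}\label{t:main}
Let $K$ be a connected sum of algebraic knots of multiplicity at most $b$, and let $L$ be any connected sum of L-space knots. Then
\[
N(K,L)\le\nu^+(K\#\overline L)\le N(K,L)+E(b).
\]
For every $b\ge4$ there are an algebraic knot $L$ and a sum $K$ of two algebraic knots, all three of multiplicity at most $b$, with $\Gamma_K=\Gamma_L$ and $\nu^+(K\#\overline L)=E(b)$.
\end{thm}

The error does not depend on the number of summands, on their genera, or on $L$, and it vanishes for $b\le3$. In the last statement the pairs $(K,L)$ and $(L,L)$ have the same enumerating functions and attain the two ends of the interval. So there is no exact formula in terms of $\Gamma_K$ and $\Gamma_L$ alone, and no narrower interval works for all pairs.

We do obtain exact formulae as soon as one of the two sides has a single summand. Consider the grid graph with vertices $\bn=(n_1,\dots,n_r)$, $0\le n_k\le g(K_k)$, and write $|\bn|=\sum n_k$. By a \emph{path} $P$ we mean an edge path, not necessarily monotone, from $\bz$ to the opposite corner $\bg$. Let $P^-$ be the set of lower endpoints of its edges, and let $(x)_+=\max\{x,0\}$.

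\begin{thm}\label{t:exact}
Let $K=K_1\#\cdots\#K_r$ and $L=L_1\#\cdots\#L_s$ be sums of non-trivial L-space knots. If $r=1$, then $\nu^+(K\#\overline L)=N(K,L)$. If $s=1$, then
\[
\nu^+(K\#\overline L)=\Big(g(K)-g(L)+\min_P\max_{\bn\in P^-}\Big\{\Gamma_L(|\bn|)-\sum_{k=1}^r\Gamma_{K_k}(n_k)\Big\}\Big)_+.
\]
\end{thm}

The method behind Theorem~\ref{t:main} needs no L-space hypothesis. For any knot $K$, set
\[
\theta(K)=\max_{0<t\le2}\frac{-\Upsilon_K(t)}t,\qquad \theta_0(K)=\max_{0\le t\le2}\{-\Upsilon_K(t)\}.
\]
It is well known that $\theta\le\nu^+$ and $\theta_0\le2V_0$, where $V_0(K)=-\frac12d(S^3_1(K))$ (see \cite{OSS,BH}). We prove inequalities in the opposite direction.

\begin{thm}\label{t:bridge}
Let $b\ge2$, and let $K$ be a connected sum of any number of knots, each of bridge number at most $b$. Then
\[
\theta(K)\le\nu^+(K)\le\theta(K)+b-2,\qquad \theta_0(K)\le2V_0(K)\le\theta_0(K)+b-1.
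\]
\end{thm}

Applied to $K\#\overline L$, this computes $\nu^+(K\#\overline L)$ from $\Upsilon_K$ and $\Upsilon_L$, up to a bounded error, for an arbitrary pair of knots. The examples in Theorem~\ref{t:main} show that $b-2$ cannot be replaced by anything smaller than $E(b)=b-O(\sqrt b)$. We do not know the best constant between these two, nor do we have an exact analogue of Theorem~\ref{t:exact} for $r,s\ge2$.

As an application, we determine the stable behaviour of $\nu^+$ and $V_0$. We also compute the invariant $\omega(K)=\lim\varphi(nK)/n$ of Golla and Marengon \cite{GM}, where $\varphi(K)=\min_{m\ge0}\{m+2V_m(\overline K)\}$ and $nK$ is the sum of $n$ copies of $K$.

\begin{thm}\label{t:stable}
For every knot $K$, as $n\to+\infty$,
\[
\nu^+(nK)=n\,\theta(K)+O(1),\qquad d(S^3_1(nK))=n\min_t\Upsilon_K(t)+O(1).
\]
Moreover, $\omega(K)=\max_t\Upsilon_K(t)$.
\end{thm}

Lastly, we classify the homomorphisms that respect the partial order defined by Sato \cite{Sato} using $\nu^+$. Let $F_K(t)=-\Upsilon_K(t)/t$, extended continuously to $[0,1]$ by $F_K(0)=\tau(K)$.

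\begin{prop}\label{p:hom}
A homomorphism $\psi\colon\conc\to\R$ satisfies $\psi(K)\le0$ whenever $\nu^+(K)=0$ if and only if there is a finite positive Borel measure $\rho$ on $[0,1]$ such that $\psi(K)=\int F_K\,d\rho$ for every $K$.
\end{prop}

\subsection{Organisation of the paper}
Section~\ref{s:prelim} fixes notation for semigroups and knot Floer complexes. Theorem~\ref{t:exact} is proved in Section~\ref{s:exact}. Section~\ref{s:bounds} contains the main estimate, from which we deduce Theorem~\ref{t:bridge} and the inequalities of Theorem~\ref{t:main}. Section~\ref{s:stable} is devoted to Theorem~\ref{t:stable} and Proposition~\ref{p:hom}. The examples of Section~\ref{s:examples} complete the proof of Theorem~\ref{t:main}.

\section{Semigroups and knot Floer complexes}\label{s:prelim}

\subsection{Enumerating functions}
Let $\N=\{0,1,\dots\}$. If $K$ is an L-space knot of genus $g$, with Alexander polynomial normalised to be a polynomial with constant term $1$, then $\Delta_K(t)/(1-t)=\sum_{x\in\Gamma_K}t^x$ for a subset $\Gamma_K\subset\N$ \cite{OSlens}. Its elements are $0=\Gamma_K(0)<\Gamma_K(1)<\cdots$, and $\Gamma_K(n)=n+g$ for $n\ge g$.

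Algebraic knots are L-space knots \cite{Hedden}. If $K$ is the link of a plane branch $(x(t),y(t))$, then $\Gamma_K$ is the semigroup of orders of the non-zero series $G(x(t),y(t))$, and its least positive element is the \emph{multiplicity} of $K$. We shall use the following result of Bodn\'ar and N\'emethi.

\begin{thm}[{\cite[Section 5]{BN}}]\label{t:BN}
Let $L$ be the link of a plane branch of multiplicity $b$, and let $L'$ be the link of its strict transform under one blow-up. Then $L$ and $T_{b,b+1}\#L'$ have the same enumerating function, and hence the same genus.
\end{thm}

In \cite{BN} this is phrased as a minimum convolution formula for the counting functions $R(x)=\#(\Gamma\cap[0,x))$. The two forms are equivalent, because $R(x)\le n$ exactly when $x\le\Gamma(n)$.

\subsection{Concordance invariants}
Write $C(K)$ for the complex ${\rm CFK}^\infty(K)$ over $\F=\Z/2\Z$ \cite{OSknots}. It has an $\F$--basis, finite in each degree, whose elements have a \emph{position} $(i,j)\in\Z^2$. The differential increases neither coordinate, and $U$ lowers the degree by $2$ and the position by $(1,1)$. A chain \emph{lies in} a subset of the plane if all basis elements appearing in it do. Up to filtered homotopy equivalence, connected sum corresponds to tensor product over $\F[U,U^{-1}]$, and mirroring corresponds to dualising.

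A \emph{generating cycle} is a cycle representing the non-zero class of $H_0(C(K))=\F$. There is one in $\{i\le0\}$ and one in $\{j\le0\}$, but there is none in $\{i<0\}$ or in $\{j<0\}$. For $m\in\N$ define
\[
J_K(m)=\min\{d\mid\text{some generating cycle lies in }\{i\le m,\ j\le d\}\}.
\]
The function $J_K$ is non-negative, non-increasing, and eventually zero. It repackages the invariants $V_m$ and $\nu^+$ of \cite{NiWu,HomWu}:
\[
V_m(K)=\min\{n\mid J_K(n)\le m+n\},\qquad\nu^+(K)=J_K(0).
\]

For $\mu\in[0,1]$ let $\ell_\mu(i,j)=(1-\mu)i+\mu j$. For a chain $x$, let $\ell_\mu(x)$ be the maximum of $\ell_\mu$ over the basis elements appearing in $x$, with $\ell_\mu(0)=-\infty$. Let $\gamma_K(\mu)$ be the minimum of $\ell_\mu(z)$ over all generating cycles $z$, and call $z$ \emph{$\mu$--optimal} if it attains this minimum. By \cite{Livingston},
\[
\Upsilon_K(2\mu)=-2\gamma_K(\mu).
\]
Thus $\gamma_K$ is additive in $K$, changes sign under mirroring, vanishes at $0$ and $1$, and satisfies $\gamma_K(\mu)=\gamma_K(1-\mu)$ \cite{OSS}.

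A \emph{map of shift $(m,d)$} from $C(L)$ to $C(K)$ is a degree-preserving, $U$--equivariant chain map that is an isomorphism on homology, raises $i$ by at most $m$, and raises $j$ by at most $d$. Set
\[
N_m(K,L)=\max_{n\ge0}\{J_K(n+m)-J_L(n)\}\ge0.
\]

\begin{lemma}\label{l:maps}
For any two knots, $J_{K\#\overline L}(m)\le d$ if and only if there is a map $C(L)\to C(K)$ of shift $(m,d)$. In particular, $N_m(K,L)\le J_{K\#\overline L}(m)$.
\end{lemma}

\begin{proof}
Identify $C(K)\otimes C(L)^*$ with ${\rm Hom}(C(L),C(K))$. The generating cycles become the degree-preserving quasi-isomorphisms, and the basis element sending $e$ to $e'$ has position equal to that of $e'$ minus that of $e$. This gives the first claim. A map of shift $(m,d)$ sends generating cycles to generating cycles, so $J_K(n+m)\le J_L(n)+d$ for all $n$.
\end{proof}

\subsection{Staircases and their products}\label{ss:stairs}
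Let $K$ be an L-space knot of genus $g$, and put $h(n)=g+n-\Gamma_K(n)$. Let $S(K)$ be the cellular chain complex of $[0,g]$, with vertices $x_0,\dots,x_g$ and edges $y_1,\dots,y_g$, where
\[
\del y_n=x_{n-1}+x_n,\qquad x_n\text{ is at }(n,h(n)),\qquad y_n\text{ is at }(n,h(n-1)).
\]
Cancelling the pairs $y_n,x_n$ that share a position yields the usual staircase. Hence $C(K)\simeq S(K)\otimes\F[U,U^{-1}]$ by \cite{OSlens}.

For a sum $K=K_1\#\cdots\#K_r$ of L-space knots, let $S(K)=\bigotimes S(K_k)$. This is the cellular complex of the box $\prod[0,g(K_k)]$, whose $1$--skeleton is the grid graph of the introduction. Put
\[
h_K(\bn)=g(K)+|\bn|-\sum_k\Gamma_{K_k}(n_k),
\]
which is non-increasing in each variable and vanishes at $\bg$. The vertex $\bn$ is at $(|\bn|,h_K(\bn))$, and an edge $e$ with lower endpoint $e^-$ is at $(|e^-|+1,h_K(e^-))$.

The inclusion of $S(K)$ in $S(K)\otimes\F[U,U^{-1}]$ and the projection onto it are filtered chain maps, and both are isomorphisms on $H_0$. The same holds for duals and tensor products. We may therefore use these finite complexes to compute $J$ and $\gamma$, and in Lemma~\ref{l:maps}. The generating cycles of $S(K)$ are the sums of an odd number of vertices, so
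\begin{equation}\label{e:Jsum}
J_K(n)=g(K)+n-\Gamma_K(n),\qquad\gamma_K(\mu)=\min_{n\ge0}\ell_\mu(n,J_K(n)).
\end{equation}
In particular, $N_0(K,L)=N(K,L)$ for sums of L-space knots.

\section{Exact formulae}\label{s:exact}

Theorem~\ref{t:exact} is the case $m=0$ of the next two propositions. Letting $m$ vary, they determine every $V_i(K\#\overline L)$.

\begin{prop}
If $K$ is an L-space knot and $L$ is a sum of L-space knots, then $J_{K\#\overline L}(m)=N_m(K,L)$.
\end{prop}

\begin{proof}
By Lemma~\ref{l:maps}, it is enough to find a map $f\colon S(L)\to S(K)$ of shift $(m,d)$, where $d=N_m(K,L)$. For $n>g(K)$, set $x_n=x_{g(K)}$ and $y_n=0$ in $S(K)$. Let $f$ send a vertex $\bn$ to $x_{|\bn|+m}$, an edge $e$ to $y_{|e^-|+m+1}$, and all higher cells to zero. The four edges of a square have equal images in pairs, so $f$ is a chain map, and it is an isomorphism on homology.

The map $f$ raises $i$ by at most $m$. The vertex $\bn$ and the edges with lower endpoint $\bn$ have $j$--coordinate $h_L(\bn)\ge J_L(|\bn|)$. Their images, when non-zero, have $j$--coordinate $J_K(|\bn|+m)\le J_L(|\bn|)+d$.
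\end{proof}

\begin{prop}\label{p:path}
Let $K$ be a sum of L-space knots and let $L$ be an L-space knot. For $m,d\in\N$, call an edge $e$ of the grid graph of $K$ \emph{allowed} if
\[
|e^-|<m\qquad\text{or}\qquad h_K(e^-)\le J_L(|e^-|-m)+d.
\]
Then $J_{K\#\overline L}(m)\le d$ if and only if some path consists of allowed edges.
\end{prop}

\begin{proof}
Suppose that there is such a path, and let $w$ be the sum of its edges, so that $\del w=\bz+\bg$. Let $w_k$ be the part of $w$ with $i$--coordinate $k$. Define a chain map $f\colon S(L)\to S(K)$ by
\[
f(y_n)=w_{n+m},\qquad f(x_n)=\bz+\sum_{k\le n+m}\del w_k=\bg+\sum_{k>n+m}\del w_k.
\]
It is an isomorphism on homology. The edges of $w_{n+m}$ are allowed, so $f(y_n)$ lies in $\{i=n+m,\ j\le J_L(n-1)+d\}$. The first expression for $f(x_n)$ shows that it lies in $\{i\le n+m\}$. The second shows that it lies in $\{j\le J_L(n)+d\}$, because $J_L$ is non-increasing. Hence $f$ has shift $(m,d)$.

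Conversely, let $f$ have shift $(m,d)$, and let $Y$ be the graph formed by all vertices and the allowed edges. An edge $e$ appearing in $f(y_n)$ has $|e^-|-m\le n-1$ and $h_K(e^-)\le J_L(n-1)+d$, so it is allowed. Thus $f(x_0)$ and $f(x_{g(L)})$ are homologous in $Y$, and each is a sum of an odd number of vertices.

A vertex $\bn$ of $f(x_0)$ has $|\bn|\le m$, so a monotone sequence of allowed edges joins it to $\bz$. A vertex $\bn$ of $f(x_{g(L)})$ has $h_K(\bn)\le d$, so a monotone sequence of allowed edges joins it to $\bg$. Therefore $\bz$ and $\bg$ are homologous in $Y$, that is, they belong to the same component.
\end{proof}

\section{Upper bounds on $\nu^+$}\label{s:bounds}

The function $\Upsilon$ provides generating cycles in half-planes, whereas $\nu^+$ asks for one in a quadrant. We will pass from the former to the latter by controlling the chains that join optimal cycles.

\subsection{Joining optimal cycles}
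There are finitely many generating cycles $z$, and each $\ell_\mu(z)$ is piecewise linear in $\mu$. So we can choose
\[
0=\mu_0<\mu_1<\dots<\mu_p<\mu_{p+1}=1
\]
and generating cycles $z_0,\dots,z_p$ such that $z_k$ is $\mu$--optimal for all $\mu\in[\mu_k,\mu_{k+1}]$.

\begin{defn}
Let $\beta\colon(0,1)\to[0,\infty)$ be a function. A knot $K$ is \emph{$\beta$--connected}, with \emph{breakpoints} $\mu_1,\dots,\mu_p$, if for some such choice there are chains $w_1,\dots,w_p$ of degree $1$ with
\[
\del w_k=z_{k-1}+z_k,\qquad\ell_{\mu_k}(w_k)\le\gamma_K(\mu_k)+\beta(\mu_k).
\]
\end{defn}

This depends only on the filtered homotopy type of $C(K)$. Chains of this kind are the ones Kim and Livingston use to define their secondary Upsilon invariants \cite{KL}, and the next lemma is a version of their inequality for connected sums.

\begin{lemma}\label{l:sum}
If $K$ and $K'$ are $\beta$--connected, so is $K\#K'$. As breakpoints one can take the union of those of $K$ and $K'$.
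\end{lemma}

\begin{proof}
A breakpoint can be added by repeating a cycle and taking the zero chain, so we may assume that the breakpoints of $K$ and $K'$ agree. Since $\gamma$ is additive, $z_k\otimes z'_k$ is optimal on $[\mu_k,\mu_{k+1}]$. The chain $w_k\otimes z'_{k-1}+z_k\otimes w'_k$ has boundary $z_{k-1}\otimes z'_{k-1}+z_k\otimes z'_k$. On each of its two terms, $\ell_{\mu_k}$ is at most $\gamma_K(\mu_k)+\gamma_{K'}(\mu_k)+\beta(\mu_k)$.
\end{proof}

The important point is that $\beta$ does not grow under connected sums. The following lemma produces a cycle in a quadrant.

\begin{lemma}\label{l:quadrant}
Let $K$ be $\beta$--connected, and let $m,d\in\N$ satisfy
\[
\ell_{\mu_k}(m+1,d+1)>\gamma_K(\mu_k)+\beta(\mu_k)
\]
at every breakpoint. Then $J_K(m)\le d$.
\end{lemma}

\begin{proof}
By assumption, no basis element appearing in $w=\sum w_k$ has both $i\ge m+1$ and $j\ge d+1$. Hence $w=w'+w''$, with $w'$ in $\{i\le m\}$ and $w''$ in $\{j\le d\}$. Since $\del w=z_0+z_p$, we have
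\[
z_0+\del w'=z_p+\del w'',
\]
and this is a generating cycle. As $z_0$ is $0$--optimal, it lies in $\{i\le0\}$, so the left-hand side lies in $\{i\le m\}$. As $z_p$ is $1$--optimal, it lies in $\{j\le0\}$, so the right-hand side lies in $\{j\le d\}$.
\end{proof}

Define
\[
\widetilde J_K(m)=\sup_{0<\mu\le1}\frac{\gamma_K(\mu)-(1-\mu)m}{\mu}.
\]
Taking $\mu=1$ shows that $\widetilde J_K(m)\ge0$. Note also that $\widetilde J_K(0)=\theta(K)$.

\begin{prop}\label{p:estimate}
Let $K$ be $\beta$--connected, and let $\varepsilon\ge0$ satisfy $\beta(\mu)\le1-\mu+\varepsilon\mu$ for all $\mu$. Then, for every $m\in\N$ and every sum $L$ of L-space knots,
\begin{gather}
\widetilde J_K(m)\le J_K(m)\le\widetilde J_K(m)+\varepsilon,\label{e:est1}\\
N_m(K,L)\le J_{K\#\overline L}(m)\le N_m(K,L)+\varepsilon.\label{e:est2}
\end{gather}
\end{prop}

\begin{proof}
The definitions give $\gamma_K(\mu)\le\ell_\mu(m,J_K(m))$, which is the lower bound in \eqref{e:est1}. For the upper bound, let $d=\lfloor\widetilde J_K(m)+\varepsilon\rfloor$. For $0<\mu<1$,
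\[
\ell_\mu(m+1,d+1)>(1-\mu)m+\mu\widetilde J_K(m)+1-\mu+\varepsilon\mu\ge\gamma_K(\mu)+\beta(\mu),
\]
so $J_K(m)\le d$ by Lemma~\ref{l:quadrant}.

The lower bound in \eqref{e:est2} is part of Lemma~\ref{l:maps}. The complex $S(L)^*$ vanishes in positive degrees, so it has a unique generating cycle, which is optimal for all $\mu$. Hence $\overline L$ is $\beta$--connected, with no breakpoints, and $K\#\overline L$ is $\beta$--connected by Lemma~\ref{l:sum}.

Given $\mu$, use \eqref{e:Jsum} to choose $n$ with $\gamma_L(\mu)=\ell_\mu(n,J_L(n))$. Then
\[
\gamma_{K\#\overline L}(\mu)\le\ell_\mu(n+m,J_K(n+m))-\ell_\mu(n,J_L(n))\le(1-\mu)m+\mu N_m(K,L).
\]
Thus $\widetilde J_{K\#\overline L}(m)\le N_m(K,L)$, and we conclude by applying \eqref{e:est1} to $K\#\overline L$.
\end{proof}

\subsection{Algebraic knots}

\begin{lemma}\label{l:alg}
Let $K$ be an L-space knot with $\Gamma_K+b_0\subset\Gamma_K$ for some integer $1\le b_0\le b$. Then $K$ is $\beta$--connected for $\beta(\mu)=b\mu(1-\mu)$.
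\end{lemma}

\begin{proof}
We work in $S(K)$, where the cycles $z_k$ can be chosen to be vertices. Fix $\mu\in(0,1)$ and define $\phi\colon\N\to\R$ by
\[
\phi(x)=\#(\Gamma_K\cap[0,x))-\mu x+\mu g(K).
\]
Then $\phi(x+1)-\phi(x)$ is $1-\mu$ if $x\in\Gamma_K$, and $-\mu$ otherwise. Moreover,
\[
\ell_\mu(x_n)=\phi(\Gamma_K(n)),\qquad\ell_\mu(y_n)=\phi(\Gamma_K(n-1)+1).
\]
The minimum of $\phi$ is attained only at elements of $\Gamma_K\cap[0,2g(K)]$, so it equals $\gamma_K(\mu)$. Two optimal vertices $x_n,x_{n'}$ with $n<n'$ are joined by $y_{n+1}+\dots+y_{n'}$. It therefore suffices to show that $\phi\le\gamma_K(\mu)+b\mu(1-\mu)$ between any two consecutive minimisers $q<q'$ of $\phi$.

The function $D(x)=\phi(x+b_0)-\phi(x)$ is non-decreasing, because $x\in\Gamma_K$ implies $x+b_0\in\Gamma_K$. If $q'-q>b_0$, then neither $q+b_0$ nor $q'-b_0$ is a minimiser. This gives $D(q)>0>D(q'-b_0)$, a contradiction. So $q'-q\le b$, and for $q\le x\le q'$ we get
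\[
\phi(x)-\gamma_K(\mu)\le\min\{(1-\mu)(x-q),\ \mu(q'-x)\}\le\mu(1-\mu)(q'-q)\le b\mu(1-\mu).
\]
In the middle step we bounded the minimum by the average with weights $\mu$ and $1-\mu$.
\end{proof}

\begin{proof}[Proof of the inequalities in Theorem~\ref{t:main}]
Each summand of $K$ satisfies the hypothesis of Lemma~\ref{l:alg}, with $b_0$ its multiplicity. By Lemma~\ref{l:sum}, $K$ is $\beta$--connected for $\beta(\mu)=b\mu(1-\mu)$. With $\varepsilon=(\sqrt b-1)^2$ we have
\[
1-\mu+\varepsilon\mu-\beta(\mu)=(1-\mu\sqrt b)^2\ge0.
\]
Now apply \eqref{e:est2} with $m=0$, and recall that $\nu^+$ and $N$ are integers.
\end{proof}

\begin{rmk}
The proof gives $0\le J_{K\#\overline L}(m)-N_m(K,L)\le E(b)$ for every $m$. It also gives $\nu^+(K\#\overline L)\le\theta(K\#\overline L)+(\sqrt b-1)^2$. It applies to all L-space summands for which $\Gamma$ is a semigroup with least positive element at most $b$; by \cite{Wang}, $\Gamma$ is a semigroup for every iterated torus knot that is an L-space knot.
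\end{rmk}

\subsection{Arbitrary knots}
Let $\mathcal{CFK}^-$ denote the knot Floer complex over $\F[u,v]$. We need the following bound on the chain torsion order, due to Juh\'asz, Miller, and Zemke.

\begin{thm}[{\cite[Sections 1 and 7]{JMZ}}]\label{t:JMZ}
If $K$ has bridge number at most $b$, there is $k\le b-1$ with the following property. For all $a,c\in\N$ with $a+c=k$, multiplication by $u^av^c$ on $\mathcal{CFK}^-(K\#\overline K)$ is homotopic, over $\F[u,v]$, to a composition of chain maps
\[
\mathcal{CFK}^-(K\#\overline K)\to\F[u,v]\to\mathcal{CFK}^-(K\#\overline K).
\]
\end{thm}

The next lemma is in essence a bound on the Upsilon torsion function of Allen and Livingston \cite{AL}, who also derive such bounds from the maps of \cite{JMZ}. We prove it in the form that we need.

\begin{lemma}\label{l:bridge}
A knot $K$ of bridge number at most $b$ is $\beta$--connected for $\beta(\mu)=(b-1)\min\{\mu,1-\mu\}$.
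\end{lemma}

\begin{proof}
Fix $\mu$, and let $M=K\#\overline K$. The complex $C(M)$ is the part of $(uv)^{-1}\mathcal{CFK}^-(M)$ in Alexander degree $0$, and $i$ and $j$ are minus the exponents of $u$ and $v$. Let $H$ be the homotopy of Theorem~\ref{t:JMZ}. It is $\F[u,v]$--linear, so it raises neither $i$ nor $j$.

A chain map to $\F[u,v]$ kills boundaries. Hence every boundary $x\in C(M)$ of degree $0$ satisfies $x=\del(u^{-a}v^{-c}Hx)$. Take $(a,c)=(0,k)$ if $\mu\le\frac12$ and $(a,c)=(k,0)$ otherwise. Keeping only the component of the correct bidegree, we find $y\in C(M)$ with
\[
\del y=x,\qquad\ell_\mu(y)\le\ell_\mu(x)+\beta(\mu).
\]
This property is preserved by filtered homotopy equivalences, so it holds in $C(K)\otimes C(K)^*$.

Let $z,z'$ be $\mu$--optimal generating cycles of $C(K)$, and let $\zeta$ be one of $C(K)^*$. The boundary $x=(z+z')\otimes\zeta$ has $\ell_\mu(x)\le\gamma_K(\mu)+\gamma_{\overline K}(\mu)=0$. So $x=\del y$ with $\ell_\mu(y)\le\beta(\mu)$. Evaluating the second factor on $z$ is a chain map $C(K)\otimes C(K)^*\to C(K)$ that raises $\ell_\mu$ by at most $\ell_\mu(z)=\gamma_K(\mu)$. Since $\zeta(z)=1$, the image $w$ of $y$ satisfies $\del w=z+z'$ and $\ell_\mu(w)\le\gamma_K(\mu)+\beta(\mu)$.
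\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:bridge}]
By Lemmas~\ref{l:bridge} and~\ref{l:sum}, $K$ is $\beta$--connected for
\[
\beta(\mu)=(b-1)\min\{\mu,1-\mu\}\le1-\mu+(b-2)\mu.
\]
The bounds on $\nu^+$ are then \eqref{e:est1}, with $m=0$ and $\varepsilon=b-2$.

Some generating cycle lies in $\{i,j\le V_0(K)\}$, so $\theta_0(K)=2\max\gamma_K\le2V_0(K)$. Let $n=\lfloor\max\gamma_K+\frac{b-1}2\rfloor$. Then $\ell_\mu(n+1,n+1)=n+1>\gamma_K(\mu)+\beta(\mu)$ for all $\mu$. Lemma~\ref{l:quadrant} gives $J_K(n)\le n$, that is, $V_0(K)\le n$.
\end{proof}

\begin{rmk}
For $K$ as in Theorem~\ref{t:bridge}, define $\Gamma_K$ by the first equation in \eqref{e:Jsum}. Then \eqref{e:est2} shows that the inequalities of Theorem~\ref{t:main} hold for $K$, with $b-2$ in place of $E(b)$.
\end{rmk}

\section{Stabilisation of $\nu^+$}\label{s:stable}

\begin{proof}[Proof of Theorem~\ref{t:stable}]
Theorem~\ref{t:bridge} applies to $nK$ with a value of $b$ independent of $n$. Since $\Upsilon_{nK}=n\Upsilon_K$ and $d(S^3_1(nK))=-2V_0(nK)$, the first two claims follow.

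Write $V_m=V_m(\overline K)$. There is a generating cycle of $C(\overline K)$ in $\{i\le V_m,\ j\le m+V_m\}$. Hence, for $0\le t\le1$,
\[
\Upsilon_K(t)=2\gamma_{\overline K}(t/2)\le2V_m+tm\le2V_m+m.
\]
By the symmetry of $\Upsilon$ and Theorem~\ref{t:bridge},
\[
\max_t\Upsilon_K(t)\le\varphi(K)\le2V_0(\overline K)\le\max_t\Upsilon_K(t)+b-1.
\]
Replacing $K$ by $nK$ and dividing by $n$ gives the formula for $\omega$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:hom}]
The integrals have the stated property because $F_K\le\nu^+(K)$. Conversely, let $\psi$ have this property.

Suppose first that $F_K<0$ on $[0,1]$. By symmetry, $\gamma_K<0$ on $(0,1)$. By Lemmas~\ref{l:bridge} and~\ref{l:sum}, all the knots $nK$ are $\beta$--connected with the same $\beta$ and the same breakpoints. For large $n$ we have $n\gamma_K(\mu_k)+\beta(\mu_k)<1$ at each breakpoint, so $\nu^+(nK)=0$ by Lemma~\ref{l:quadrant}. Hence $\psi(K)\le0$.

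Let $T=T_{2,3}$ and $c=\psi(T)$. Then $F_T=1$, and $c\ge0$ because $\nu^+(\overline T)=0$. Given any $K$, apply the previous paragraph to the class $qK-pT$, where $q>0$ and $p/q>\max F_K$. This yields $\psi(K)\le cp/q$, and so
\[
\psi(K)\le c\max F_K.
\]
Applying this to $\overline K$ too, we see that $|\psi(K)|\le c\|F_K\|_\infty$. Thus $\psi$ induces a linear functional on the closure of the rational span of the functions $F_K$ in $C^0([0,1])$, and this functional is dominated by the sublinear function $F\mapsto c\max F$. By the Hahn--Banach theorem it extends to $C^0([0,1])$ with the same bound. The extension is positive, so the Riesz representation theorem provides $\rho$.
\end{proof}

\section{Examples}\label{s:examples}

We now construct, for each $b\ge4$, the pair promised in Theorem~\ref{t:main}. Let $k=\lceil2\sqrt b\,\rceil$, $a=\lceil k/2\rceil$, and $c=\lfloor k/2\rfloor$. Then $2\le c\le a<b$, and
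\[
(a-1)c=\lfloor(k-1)^2/4\rfloor<b\le\lfloor k^2/4\rfloor=ac,\qquad E(b)=b+1-a-c.
\]
Put $x(t)=t^c$ and $y(t)=t^b+t^{b+1}$. Let $K_1=T_{b,b+1}$, let $K_2$ be the link of the branch $(x,y)$, and let $L$ be the link of the branch $(y,xy)$. Their multiplicities are $b$, $c$, and $b$, respectively. Set $K=K_1\#K_2$.

\begin{prop}\label{p:sharp}
We have $\Gamma_K=\Gamma_L$ and $\nu^+(K\#\overline L)=E(b)$.
\end{prop}

\begin{proof}
The strict transform of $(y,xy)$ under a blow-up is $(y,x)$, so $\Gamma_K=\Gamma_L$ and $g(K)=g(L)$ by Theorem~\ref{t:BN}. Hence $N(K,L)=0$, and the upper bound in Theorem~\ref{t:main} gives $\nu^+(K\#\overline L)\le E(b)$.

Write $\Gamma_1$ and $\Gamma_2$ for the enumerating functions of $K_1$ and $K_2$. The semigroup of $K_2$ contains $c$, and its elements below $b$ are multiples of $c$. Therefore
\[
\Gamma_2(a-1)=(a-1)c,\qquad\Gamma_2(n)-\Gamma_2(n-1)\le c\quad\text{for all }n\ge1.
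\]
The semigroup of $K_1$ is the union of the blocks $\{lb,\dots,lb+l\}$, $l\ge0$. The last element of the block with $l=a-1$ is $\Gamma_1(q)$, where $q=\frac{a(a+1)}2-1<g(K_1)$. Therefore
\[
\Gamma_1(q+1)=\Gamma_1(q)+b-a+1,\qquad\Gamma_1(q-a+1)=\Gamma_1(q)-(a-1).
\]

Every path in the grid graph of $K$ contains an edge joining $(q,n)$ and $(q+1,n)$ for some $n$. By Theorem~\ref{t:exact}, it is enough to show that, for every $n$,
\[
\Gamma_L(q+n)-\Gamma_1(q)-\Gamma_2(n)\ge E(b).
\]
We use $\Gamma_L=\Gamma_K$ and \eqref{e:conv}. If $n\ge1$, then $\Gamma_L(q+n)\ge\Gamma_1(q+1)+\Gamma_2(n-1)$, so the left-hand side is at least $b-a+1-c=E(b)$. If $n=0$, then $\Gamma_L(q)\ge\Gamma_1(q-a+1)+\Gamma_2(a-1)$, so the left-hand side is at least
\[
(a-1)(c-1)=ac+1-a-c\ge E(b).\qedhere
\]
\end{proof}

This completes the proof of Theorem~\ref{t:main}.

\begin{rmk}
By \eqref{e:Jsum}, $\Upsilon_K=\Upsilon_L$, so $\theta(K\#\overline L)=0$. An algebraic knot is the closure of a braid with as many strands as its multiplicity, so the three summands of $K\#\overline L$ have bridge number at most $b$. Hence the constant $b-2$ in Theorem~\ref{t:bridge} cannot be lowered below $E(b)$. Note also that $\nu^+(n(K\#\overline L))\le E(b)$ for every $n\ge1$, by Theorem~\ref{t:main}: taking multiples never improves the bound in these examples.
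\end{rmk}

\begin{ex}
If $b=c^2+c-1$ with $c\ge2$, then $a=c+1$ and $\gcd(b,c)=1$, so all three knots are torus knots. We obtain
\[
\nu^+\big(T_{b,b+1}\#T_{c,b}\#\overline{T_{b,b+c}}\big)=c^2-c-1,
\]
although $T_{b,b+1}\#T_{c,b}$ and $T_{b,b+c}$ have the same $\tau$, the same $\Upsilon$, and the same $V_m$ for all $m$. For $c=2$ this is the pair $T_{5,6}\#T_{2,5}$, $T_{5,7}$ distinguished by Allen \cite{Allen}; the general pair belongs to the family studied by Xu \cite{Xu}.

The resulting bound on the cobordism distance is asymptotically sharp. Let $\delta=\sigma_1\cdots\sigma_{b-1}$ in the braid group on $b$ strands. With $b-1$ bands one passes from the connected sum of the closures of $\delta^{b+1}$ and $\delta^c$ to the closure of $\delta^{b+c+1}$. Another $b-1$ bands remove one factor $\delta$. The distance between $T_{b,b+1}\#T_{c,b}$ and $T_{b,b+c}$ is therefore at least $c^2-c-1$ and at most $b-1=c^2+c-2$.
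\end{ex}

\end{document}
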